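\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pt}{\mathbf{p}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\den}{den}

\title[Uniform bounds for polynomial-factorial equations]{Uniform bounds for the number of solutions to polynomial-factorial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11D45, 11G50, 11J97}
\keywords{polynomial-factorial equation, uniform boundedness, primorial, Vojta's inequality}

\begin{document}

\begin{abstract}
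Bui, Pratt and Zaharescu conjectured that the number of solutions to $n!=P(x)$ is bounded in terms of the degree $r\geq 2$ of $P$ alone. We prove their conjecture for almost all $n$: a single set of density zero contains every solution $n$ of every such equation that has more than $C_r$ solutions. We also show that a polynomial of degree $r$ represents only $O_r(\log N)$ of the first $N$ factorials, primorials, or numbers $\operatorname{lcm}(1,\ldots,n)$. The proofs take as input Vojta's height inequality over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

The study of factorial values of polynomials began with Brocard and Ramanujan, who asked for the solutions of $n!+1=x^2$. For the general equation
\begin{align}\label{eq:main}
n!=P(x),
\end{align}
with $P$ of degree $r\geq 2$, Berend and Osgood \cite{BO} proved that the solutions $n$ have density zero. Bui, Pratt and Zaharescu \cite{BPZ} showed that there are $O_P(N^{33/34})$ of them up to $N$. Luca \cite{Luca}, following Overholt \cite{Over}, deduced finiteness from the $abc$ conjecture, and the proof of that conjecture by OpenAI \cite{abc} removes the hypothesis. Tariolle \cite{Tar} and Berish \cite{Ber} have since shown that $n=4,5,7$ give the only solutions in the Brocard--Ramanujan case.

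All of this concerns one polynomial at a time. In \cite[Section 8]{BPZ} it is conjectured that \eqref{eq:main} has at most $C_r$ solutions, whatever the coefficients of $P$ may be, and it is observed that the $abc$ conjecture appears insufficient for this. The polynomials $P(x)=m!\,x(x+1)/2$ illustrate the difficulty. For them \eqref{eq:main} asks when $(m+1)(m+2)\cdots n$ is a triangular number. If $n-m$ is small compared to $m$, this product may be nearly squarefree, and then the $abc$ inequality gives no information.

We prove the conjecture for all $n$ outside a set of density zero which does not depend on the polynomial.

\begin{theorem}[Uniform bound for almost all $n$]\label{thm:main}
Let $r\geq 2$. There exist a constant $C_r$ and a set $\mathcal{E}_r\subset\mathbb{N}$ of density zero with the following property. If $P\in\Q[X]$ has degree $r$, and \eqref{eq:main} has a solution $(n,x)\in\mathbb{N}\times\Q$ with $n\notin\mathcal{E}_r$, then \eqref{eq:main} has at most $C_r$ solutions in $\mathbb{N}\times\Q$ altogether.
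\end{theorem}

We obtain Theorem \ref{thm:main} by counting the possible counterexamples. Put
\begin{align*}
\cS(P):=\{n\geq 1: n!\in P(\Q)\},\qquad \nu(P):=\#\cS(P).
\end{align*}
We place $P(X)$ and $P(aX+b)$ in the same \emph{class} if $a,b\in\Q$ and $a\neq0$. Let $R_k(N)$ be the number of classes of polynomials $P\in\Q[X]$ of degree $r$ such that $\nu(P)\geq k$ and $\cS(P)$ meets $[1,N]$. Interpolation shows that $R_{r+1}(N)$ is infinite.

\begin{theorem}[Few polynomials have many solutions]\label{thm:count}
There exist $k_1$ and $c>0$, depending only on $r$, such that
\begin{align*}
R_k(N)\ll_r Ne^{-ck}\qquad (k\geq k_1,\ N\geq 1).
\end{align*}
Moreover, $R_{k_1}(N)=o(N)$ as $N\to\infty$.
\end{theorem}

Two further questions in \cite[Section 8]{BPZ} ask for a power saving that is uniform in $P$, and for a power saving when $n!$ is replaced by the primorial $p_1\cdots p_n$ or by $\operatorname{lcm}(1,\ldots,n)$. Berend and Harmse \cite{BH} proved finiteness results for such sequences and certain classes of polynomials. Neither their results nor the $abc$ inequality apply to the equation $x(x+1)=p_1\cdots p_n$ of Nelson, Penney and Pomerance \cite{NPP}. We answer both questions with a logarithmic bound.

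\begin{theorem}[Values in a divisibility chain]\label{thm:chain}
Let $P\in\Q[X]$ have degree $r\geq2$.
\begin{enumerate}
\item Let $H_1\mid H_2\mid\cdots\mid H_N$ be positive integers. If $P$ has at least two distinct roots, then $P(\Q)$ contains $\ll_r\log\log(16H_N)$ distinct numbers $H_n$.
\item Let $H_n$ be $n!$, or $p_1\cdots p_n$, or $\operatorname{lcm}(1,\ldots,n)$. For $N\geq 2$, the set $P(\Q)$ contains $\ll_r\log N$ distinct numbers $H_n$ with $n\leq N$.
\end{enumerate}
\end{theorem}

\begin{remark}
All three theorems rest on Vojta's height inequality for rational points, with truncated counting function (Theorem \ref{thm:vojta} below). It was conjectured in \cite{Voj}, and its proof is very recent. Our source for its status is \cite[Theorem 3.2]{Ten}, where an explicit form is quoted as a theorem. We use it as a black box and have not checked its proof. A reader who prefers not to rely on this work should read our theorems as consequences of Vojta's conjecture. Whether such conjectures give uniform bounds for \eqref{eq:main} is itself asked in \cite{BPZ}.
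\end{remark}

\begin{remark}
The full conjecture of \cite{BPZ} would allow $\mathcal{E}_r$ to be empty. We do not prove this.
\end{remark}

\begin{remark}
The order of magnitude in Theorem \ref{thm:chain}(1) is best possible, as one sees from $P(X)=X^r-1$ and $H_n=P(2^{2^n})$.
\end{remark}

Let us sketch the proof of Theorem \ref{thm:count}. We measure a solution $x$ by the height of its position relative to the roots of $P$. Vojta's inequality, applied to many solutions at once, shows that these heights grow geometrically. Here we use the fibered power method of Caporaso, Harris and Mazur \cite{CHM}, which Abramovich \cite{Abr} adapted to integral points. This gives Theorem \ref{thm:chain}. It also shows that a polynomial with many solutions yields an equation
\begin{align}\label{eq:sketch}
Q(z)=(n+1)\cdots(n+d)
\end{align}
in which the height of $Q$ is a tiny fraction of the height of the right side.

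Small changes in $n$ and $d$ multiply the right side of \eqref{eq:sketch} by a number of small height. Many unrelated equations \eqref{eq:sketch} with nearby $(n,d)$ would therefore give a large integral point on a curve with small coefficients. We exclude this by a height bound in families, of the kind that Ih \cite{Ih} derived from Vojta's conjecture. Elementary arguments about blocks of consecutive integers then show that polynomials with widely spaced solutions are rare.

It remains to treat bounded $d$. If $\gamma$ is a critical value of $Q$, then $Q(z)-\gamma$ has a large square factor. As in Granville's work on squarefree values \cite{Gran}, this conflicts with the height inequality, unless $\gamma$ is an algebraic function of $n$. It follows that $Q$ is an algebraic function of $n$, and hence that a fixed pattern of solutions occurs either for very few $n$ or for all large $n$. The bound from the previous step rules out the second possibility.

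Section \ref{sec:notation} contains notation and the statement of Vojta's inequality. In Section \ref{sec:reduction} we reduce Theorems \ref{thm:main} and \ref{thm:count} to two propositions. Section \ref{sec:gap} establishes the geometric growth and Theorem \ref{thm:chain}, and Section \ref{sec:families} gives the height bound in families. The two propositions are proved in Sections \ref{sec:wide} and \ref{sec:pattern}. Section \ref{sec:future} lists some open problems.

\section{Notation}\label{sec:notation}

The degree $r\geq2$ is fixed. From now on, implied constants depend only on $r$ and on any quantities shown as subscripts. We write $f\asymp g$ for $f\ll g\ll f$. For $t\in\Q^\times$, we write $\den(t)$ for its denominator and $\rad(t)$ for the product of the primes dividing its numerator or denominator. An \emph{affine map} is a polynomial of degree one.

We write $h$ for the absolute logarithmic Weil height, and put $h(Q)=h([1:q_0:\cdots:q_r])$ for $Q=\sum q_iX^i$. The roots of a nonzero $Q$ have height $\ll h(Q)+1$. A statement about the rational points of a variety holds \emph{generically} if it holds outside a proper Zariski closed subset. Recall that an irreducible variety over $\Q$ with dense rational points is geometrically irreducible.

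For a divisor $D$ on a projective variety over $\Q$ and a rational point $\pt\notin D$, let $N^{(1)}(D,\pt)$ be the sum of $\log p$ over the primes $p$ at which $\pt$ meets $D$ in a fixed integral model.

\begin{theorem}[Vojta's inequality; see \cite{Voj, Ten}]\label{thm:vojta}
Let $\cX$ be a smooth, projective, geometrically irreducible variety over $\Q$. Let $D$ be a simple normal crossings divisor on $\cX$, possibly zero, let $A$ be an ample divisor, and let $\epsilon>0$. Then generically, for $\pt\in\cX(\Q)$,
\begin{align*}
h_{K_\cX+D}(\pt)\leq N^{(1)}(D,\pt)+\epsilon h_A(\pt)+O_{\cX,D,A,\epsilon}(1).
\end{align*}
\end{theorem}

We use resolution of singularities freely, together with two standard facts about heights \cite{BG}. In both, the constants depend on the geometric data.
\begin{enumerate}
\item[(H1)] If $s_0,\ldots,s_m$ are sections of a line bundle $L$, not all zero, then generically $h([s_0(\pt):\cdots:s_m(\pt)])\leq h_L(\pt)+O(1)$.
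\item[(H2)] If a rational function $g$ is algebraic over $\Q(g_1,\ldots,g_m)$, then generically $h(g(\pt))\ll 1+\sum h(g_i(\pt))$. The same bound holds for $h_A(\pt)$ if the $g_i$ contain a transcendence basis of the function field.
\end{enumerate}

Let $\cP\subset\mathbb{A}^{r+1}$ be the variety of polynomials of degree exactly $r$ with at least two distinct roots. Let $P\in\cP(\Q)$ have roots $\alpha_1,\ldots,\alpha_r$, listed with multiplicity. For $x\in\Q$ with $P(x)\neq0$ we define
\begin{align*}
\lambda_P(x):=1+h([x-\alpha_1:\cdots:x-\alpha_r]).
\end{align*}
We say that the pairs $(P,\ell(x))$ and $(\mu P\circ\ell,x)$ have the same \emph{type}, for $\mu\in\Q^\times$ and $\ell$ an affine map over $\Q$. The number $\lambda_P(x)$ depends only on the type of $(P,x)$.

\begin{lemma}[Properties of $\lambda_P$]\label{lem:lambda}
Let $P\in\cP(\Q)$, and let $x,y\in\Q$ not be roots of $P$.
\begin{enumerate}
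\item There are $O_T(1)$ numbers $x$ with $\lambda_P(x)\leq T$.
\item $h(P(x)/P(y))\ll\lambda_P(x)+\lambda_P(y)$.
\item The polynomial $P(x+(y-x)X)/P(x)$ has height $\ll\lambda_P(x)+\lambda_P(y)$.
\item $h(x)\ll\lambda_P(x)+h(P)$, and
\begin{align*}
\lambda_P(x)\ll h(x)+h(P)+1\ll h(P(x))+h(P)+1.
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\alpha_1\neq\alpha_2$, and set $u_i(x)=(x-\alpha_i)/(\alpha_2-\alpha_1)$. The denominator equals $(x-\alpha_1)-(x-\alpha_2)$, so $h(u_i(x))\leq\lambda_P(x)$. The number $u_1(x)$ has degree at most $r^2$ and determines $x$, so (1) follows from Northcott's theorem. Parts (2) and (3) follow from
\begin{align*}
\frac{P(x+(y-x)X)}{P(x)}=\prod_{i=1}^r\left(1+\frac{u_1(y)-u_1(x)}{u_i(x)}X\right).
\end{align*}
For (4), use $h(\alpha_i)\ll h(P)+1$, the identity $x=\alpha_1+(\alpha_2-\alpha_1)u_1(x)$, and the fact that $x$ is a root of $P(X)-P(x)$.
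\end{proof}

\section{Reduction to Propositions \ref{prop:wide} and \ref{prop:pattern}}\label{sec:reduction}

We separate polynomials according to the spacing of their solutions. Let $\Delta(P)$ be the least length of an interval containing all but one of the elements of $\cS(P)$. Throughout, $k_0$ denotes a sufficiently large constant depending only on $r$.

\begin{proposition}[Few polynomials with widely spaced solutions]\label{prop:wide}
There exists $c=c(r)>0$ with the following properties.
\begin{enumerate}
\item If $P$ has degree $r$ and $\nu(P)\geq k_0$, then $\cS(P)\subset[n,n+n^{1-c}]$ for some $n\geq 1$.
\item Let $k\geq k_0$ and $T\geq1$. Among the classes counted by $R_k(N)$, the number with $\Delta(P)\geq T$ is $\ll N\min(e^{-ck},T^{-c})$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Dichotomy for a fixed pattern]\label{prop:pattern}
Let $E$ be a finite set of at least $k_0$ integers. Then at least one of the following holds.
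\begin{enumerate}
\item There are $O_E(N^{1/2})$ classes of polynomials $P$ of degree $r$ such that $n+E\subset\cS(P)$ for some $n\leq N$.
\item For every large $n$ there is a polynomial $P$ of degree $r$ with $n+E\subset\cS(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:count} assuming Propositions \ref{prop:wide} and \ref{prop:pattern}]
Taking $T=1$ in Proposition \ref{prop:wide} gives $R_k(N)\ll Ne^{-ck}$ for $k\geq k_0$. Let $\mathcal{U}_k$ be the union of the sets $\cS(P)$ with $\deg P=r$ and $\nu(P)\geq k$. Every $\nu(P)$ is finite, by Proposition \ref{prop:wide}(1), so
\begin{align}\label{eq:union}
\#(\mathcal{U}_k\cap[1,N])\leq\sum_{l\geq k}lR_l(N)\ll Nke^{-ck}.
\end{align}
Choose $k_1>k_0$ so that $\mathcal{U}_{k_1-1}$ has upper density at most $1/2$. The second alternative of Proposition \ref{prop:pattern} is then impossible when $\#E\geq k_1-1$.

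Now fix $T$. If $P$ is counted by $R_{k_1}(N)$ and $\Delta(P)<T$, then $n+E\subset\cS(P)$ for some $n\leq 2N$ and some set of integers $E\subset[0,T)$ with $\#E\geq k_1-1$. There are finitely many such $E$, and therefore
\begin{align*}
R_{k_1}(N)\ll NT^{-c}+O_T(N^{1/2}).
\end{align*}
Since $T$ is arbitrary, $R_{k_1}(N)=o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mathcal{E}_r=\mathcal{U}_{k_1}$ and $C_r=rk_1$. For each $l\geq k_1$, the quantity $lR_l(N)/N$ tends to zero and is $O(le^{-cl})$. By \eqref{eq:union} and dominated convergence, $\mathcal{E}_r$ has density zero. If $\cS(P)\not\subset\mathcal{E}_r$ then $\nu(P)<k_1$, and each $n$ gives at most $r$ values of $x$.
\end{proof}

\section{A gap principle}\label{sec:gap}

A prime contributes only once to the truncated counting function, however many values of a polynomial it divides. This is the source of the following lemma.

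\begin{lemma}[Few large points with common prime support]\label{lem:support}
Let $\epsilon>0$, $Q\in\cP(\Q)$ and $M\in\mathbb{N}$. There are $O_\epsilon(1)$ numbers $z\in\Q$ such that
\begin{align}\label{eq:support}
Q(z)\neq0,\qquad \rad(Q(z))\mid M,\qquad \lambda_Q(z)\geq\epsilon(\log M+h(Q)).
\end{align}
\end{lemma}
\begin{proof}
By Noetherian induction, it suffices to take an irreducible closed subvariety of $\cP$ with dense rational points, and to prove a uniform bound for $Q$ in some dense open subset $B$ of it. Choose $B$ smooth and affine, with invertible regular functions $y_1,\ldots,y_b$ forming a transcendence basis of $\Q(B)$. Embed $B$ as a closed subvariety of an affine space, including $q_0,\ldots,q_r$ and $1/q_r$ among the coordinates. By (H2), after discarding a proper closed subset, the common denominator of the coordinates of $Q\in B(\Q)$ has logarithm at most $C_B(h(Q)+1)$.

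Fix an integer $k\geq4r(C_B+1)/\epsilon$, and put
\begin{align*}
U=\{(Q,z_1,\ldots,z_k)\in B\times\mathbb{A}^k: Q(z_1)\cdots Q(z_k)\neq0\}.
\end{align*}
Let $\cX$ be a smooth projective compactification of $U$ whose boundary $D$ has simple normal crossings. Consider a point $\pt=(Q,z_1,\ldots,z_k)$ in which each $z_i$ satisfies \eqref{eq:support}. If a prime $p$ divides neither $M$ nor the common denominator above, then every $z_i$ and $1/Q(z_i)$ is $p$-integral, so $\pt$ is a $p$-integral point of $U$. Hence
\begin{align}\label{eq:N1}
N^{(1)}(D,\pt)\leq\log M+C_Bh(Q)+O_{B,k}(1).
\end{align}

We next construct sections of $m(K_\cX+D)$, where $m=r!$. Let $\beta_1,\ldots,\beta_r$ be the roots of $Q$, viewed as algebraic functions on $B$. The $l$th elementary symmetric function of the $1/(z-\beta_j)$ is $\sigma_l(z)=Q^{(l)}(z)/(l!\,Q(z))$. Put
\begin{align*}
\omega=\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_b}{y_b}\wedge dz_1\wedge\cdots\wedge dz_k,
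\end{align*}
and consider the forms
\begin{align}\label{eq:forms}
\prod_{i=1}^k\sigma_{l_i}(z_i)^{m/l_i}\cdot\omega^{\otimes m},\qquad 1\leq l_1,\ldots,l_k\leq r.
\end{align}
They are defined over $\Q$ and regular on $U$. Each is a sum of products of $m$ forms of the shape
\begin{align*}
\frac{\omega}{\prod_i(z_i-\beta_{j_i})}=\bigwedge_{i=1}^b d\log y_i\wedge\bigwedge_{i=1}^k d\log(z_i-\beta_{j_i}).
\end{align*}
A wedge of logarithmic differentials has at most a logarithmic pole along any prime divisor. For pluricanonical forms in characteristic zero, this property may be checked after a finite extension of the function field. Thus the forms \eqref{eq:forms} are sections of $m(K_\cX+D)$.

The symmetric functions $\sigma_l^{m/l}$ define an endomorphism of $\mathbb{P}^{r-1}$ of degree $m$. By the Segre embedding, the point with coordinates \eqref{eq:forms} therefore has height
\begin{align*}
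m\sum_{i=1}^k h\big([(z_i-\beta_1)^{-1}:\cdots:(z_i-\beta_r)^{-1}]\big)+O_k(1).
\end{align*}
Inverting the coordinates of a point of $\mathbb{P}^{r-1}$ multiplies its height by at most $r$. Writing $\Lambda=\sum_i\lambda_Q(z_i)$, we deduce from (H1) that generically
\begin{align*}
\Lambda/r\leq h_{K_\cX+D}(\pt)+O_{B,k}(1).
\end{align*}
Also $h_A(\pt)\ll_{B,k}h(Q)+\Lambda$ generically, by (H2) and Lemma \ref{lem:lambda}(4). Theorem \ref{thm:vojta}, with a small enough parameter, and \eqref{eq:N1} now give, generically,
\begin{align*}
\frac{\Lambda}{2r}\leq\log M+(C_B+1)h(Q)+O_{B,k}(1)\leq\frac{\Lambda}{4r}+O_{B,k}(1).
\end{align*}
The last step uses \eqref{eq:support} and the choice of $k$.

Thus there are a constant $T$ and a nonzero regular function $G$ on $B\times\mathbb{A}^k$, both independent of $M$, such that $\Lambda\leq T$ or $G(\pt)=0$. Shrink $B$ so that $G(Q,\cdot)$ is a nonzero polynomial for every $Q$. Let $Z$ be the set of $z$ satisfying \eqref{eq:support} and $\lambda_Q(z)>T$. Then $G(Q,\cdot)$ vanishes on $Z^k$, so $\#Z$ is at most the degree of $G$ in the $z_i$. Lemma \ref{lem:lambda}(1) bounds the number of remaining $z$.
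\end{proof}

A \emph{list} for $P\in\cP(\Q)$ is a finite or infinite sequence $x_1,x_2,\ldots$ of at least two rational numbers, such that the values $t_i=P(x_i)$ are distinct positive integers and, of any two of them, one divides the other. By Lemma \ref{lem:lambda}(1) we may, and always do, order a list so that the numbers $\lambda_i=\lambda_P(x_i)$ are nondecreasing. We attach to a list the normalization
\begin{align}\label{eq:normal}
Q(X)=\frac{P(x_1+(x_2-x_1)X)}{P(x_1)},\qquad z_i=\frac{x_i-x_1}{x_2-x_1}.
\end{align}
Then $Q(z_i)=t_i/t_1$, $\lambda_Q(z_i)=\lambda_i$ and $h(Q)\ll\lambda_2$.

\begin{lemma}[Geometric growth]\label{lem:growth}
There exist $\kappa>0$ and $j_0$, depending only on $r$, such that for every list
\begin{align}
\lambda_j&\gg e^{\kappa j}\lambda_2 &&(j\geq2),\label{eq:growth}\\
\lambda_j&\asymp h(z_j)\asymp h(t_j/t_1) &&(j\geq j_0).\label{eq:compare}
\end{align}
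\end{lemma}
\begin{proof}
Let $j\geq2$, and let $M$ be the largest of $t_1,\ldots,t_j$ divided by the smallest. Then $\rad(t_i/t_1)\mid M$ for $i\leq j$, and $\log M+h(Q)\ll\lambda_j$ by Lemma \ref{lem:lambda}. By Lemma \ref{lem:support}, at most $J=J(r)$ indices $i\leq j$ have $\lambda_i\geq\lambda_j/2$. Hence $\lambda_j>2\lambda_{j-J}$ for $j>J$, which gives \eqref{eq:growth}. Lemma \ref{lem:lambda} also gives
\begin{align*}
\lambda_j\ll h(z_j)+\lambda_2\ll h(t_j/t_1)+\lambda_2\ll\lambda_j,
\end{align*}
and for large $j$ the terms $\lambda_2$ are negligible by \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Suppose $P\in\cP(\Q)$ represents $k\geq j_0$ distinct members of the chain. They give a list of length $k$, and Lemma \ref{lem:growth} yields $e^{\kappa k}\ll\lambda_k\ll\log H_N$. This proves (1), and also (2) for $P\in\cP(\Q)$.

If $P=a(X-b)^r$, then any quotient of nonzero values of $P$ is an $r$th power. A product of two or more consecutive positive integers is never a perfect power \cite{ES}, so $\nu(P)\leq2$. A quotient of distinct primorials is not an $r$th power. Finally, if $\operatorname{lcm}(1,\ldots,m)/\operatorname{lcm}(1,\ldots,n)$ exceeds $1$, then some prime divides it exactly once: it is squarefree when $m<2n$, and otherwise we take a prime in $(m/2,m]$. So in the last two cases $P$ represents at most one value.
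\end{proof}

\section{Heights in families of curves}\label{sec:families}

We need a bound for integral points which is linear in the height of the curve. When counting the poles of a function on an irreducible curve, we work on its smooth projective model over $\overline{\Q}$ and ignore multiplicities.

\begin{lemma}[Siegel's theorem in families]\label{lem:siegel}
Let $Y$ be a possibly reducible variety over $\Q$, with morphisms $\pi:Y\to\mathbb{A}^n$ and $s:Y\to\mathbb{A}^1$. Suppose the fibers of $\pi$ have pure dimension one. Call $\pt\in Y(\Q)$ good if $s$ has at least three poles on every geometric component of the fiber that passes through $\pt$. Then all good points satisfy
\begin{align*}
h(s(\pt))\ll_{Y,\pi,s}h(\pi(\pt))+\log\rad(\den s(\pt))+1.
\end{align*}
\end{lemma}
\begin{proof}
By Noetherian induction, it suffices to prove the bound generically on an irreducible closed subvariety $V$ in which the good points are dense. If $s$ is algebraic over the coordinates of $\pi$ on $V$, we apply (H2).

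Otherwise the generic fiber of $\pi|_V$ is a curve. Choose a smooth projective model $\cX$ of $V$ on which $\pi$ and $s$ extend to morphisms to $\mathbb{P}^n$ and $\mathbb{P}^1$, and on which the reduced polar divisor $D$ of $s$ has simple normal crossings. Then
\begin{align*}
N^{(1)}(D,\pt)\leq\log\rad(\den s(\pt))+O_V(1).
\end{align*}
The fiber of $\cX\to\pi(\cX)$ through a general good point is smooth. Its component $\Gamma$ through that point satisfies
\begin{align*}
(K_\cX+D)\cdot\Gamma\geq2g(\Gamma)-2+3>0.
\end{align*}
The components of general fibers are numerically equivalent, so $K_\cX+D$ has positive degree on the generic fiber. Fix an ample $A$. For large $a$, the divisor $a(K_\cX+D)-A$ has a nonzero section on the generic fiber. It therefore acquires a nonzero global section after twisting by $\pi^*\mathcal{O}(b)$ for some $b$. Hence generically
\begin{align*}
h_A(\pt)\leq a\,h_{K_\cX+D}(\pt)+b\,h(\pi(\pt))+O_V(1).
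\end{align*}
Apply Theorem \ref{thm:vojta} with $\epsilon=1/(2a)$, and use $h(s(\pt))\ll_Vh_A(\pt)+1$.
\end{proof}

Call the pairs $(Q,\ell(z))$ and $(Q\circ\ell,z)$ \emph{isomorphic} if $\ell$ is an affine map over $\overline{\Q}$.

\begin{lemma}[Values of polynomials of small height]\label{lem:values}
Put $m=2^{3\cdot r!}$.
\begin{enumerate}
\item If $Q\in\cP(\Q)$, $z\in\Q$ and $t=Q(z)\neq0$, then $h(t)\ll h(Q)+\log\rad(t)+1$.
\item Let $t\neq0$, and suppose that $t$ or $1/t$ is an integer. If $t=Q_i(z_i)$ for $m$ pairwise nonisomorphic pairs $(Q_i,z_i)\in\cP(\Q)\times\Q$, then $h(t)\ll1+\max_ih(Q_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Lemma \ref{lem:siegel} to the variety of pairs $(Q,z)$ with $Q(z)\neq0$, taking $\pi=Q$ and $s=t+1/t$. The function $s$ has poles at infinity and at the roots of $Q$. Moreover $\rad(\den s)=\rad(t)$ and $h(s)\geq h(t)$.

For (2), let $Y$ be defined by $Q_1(z_1)=\cdots=Q_m(z_m)\neq0$. Let $\pi=(Q_1,\ldots,Q_m)$, let $t$ be the common value, and take $s=t$ or $s=1/t$ as appropriate. We must show that our point is good.

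Let $\Gamma$ be a geometric component of the fiber through it. The function field of $\Gamma$ is the compositum of the fields $\overline{\Q}(z_i)$, each of degree $r$ over $\overline{\Q}(t)$. These fields are distinct. Indeed, if $\overline{\Q}(z_i)=\overline{\Q}(z_j)$, then $z_i$ and $z_j$ have the same unique pole. So $z_i=\ell(z_j)$ on $\Gamma$ for an affine map $\ell$, and the two pairs are isomorphic.

A separable extension of degree $f$ has at most $2^f$ intermediate fields, so $[\overline{\Q}(\Gamma):\overline{\Q}(t)]\geq3\cdot r!$. By Abhyankar's lemma, all ramification indices of this extension divide $r!$. Hence at least three places lie over each of $t=0$ and $t=\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:wide}}\label{sec:wide}

Call a polynomial $P$ of degree $r$ \emph{rich} if $\nu(P)\geq k_0$. By the proof of Theorem \ref{thm:chain}, rich polynomials lie in $\cP(\Q)$. From each rich class we choose one polynomial $P$, and for it one list whose values are all the factorials in $P(\Q)$. We write
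\begin{align*}
t_i=n_i!,\qquad d_i=|n_i-n_1|.
\end{align*}
Note that the list is ordered by $\lambda_i$, so the $n_i$ need not increase.

\begin{lemma}[The solutions lie in a short interval]\label{lem:window}
There exists $\delta=\delta(r)\in(0,\frac1{10}]$ such that every rich polynomial satisfies
\begin{align*}
e^{\kappa\nu(P)}\ll n_1\qquad\text{and}\qquad d_i\leq n_1^{1-\delta}\quad\text{for all }i.
\end{align*}
Moreover, for $j\geq j_0$ and $i\leq j$,
\begin{align}\label{eq:distances}
\lambda_j\asymp d_j\log n_1,\qquad d_j\gg e^{\kappa j},\qquad d_i\ll d_j.
\end{align}
\end{lemma}
\begin{proof}
After enlarging $j_0$, Lemmas \ref{lem:values}(1) and \ref{lem:growth} give $h(t_j/t_1)\leq C\log\rad(t_j/t_1)$ for $j\geq j_0$, with $C=C(r)\geq5$. Put $v=\max(n_1,n_j)$ and $d=d_j$. Then $t_j/t_1$ or its reciprocal equals $d!\binom vd$. This integer is at least $(v/e)^d$, and its radical is at most $4^d\binom vd\leq(4ev/d)^d$. Hence
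\begin{align*}
\log(v/e)\leq C\log(4ev/d),
\end{align*}
so $d\ll v^{1-1/C}$. It follows that $v\ll n_1$ and $\lambda_j\ll n_1^{1-1/C}\log(2n_1)$. By \eqref{eq:growth}, the list is finite and $e^{\kappa\nu(P)}\ll n_1$. In particular, we can make $n_1$ as large as we please by increasing $k_0$.

For every $i$ we have $d_i\log(n_1/e)\leq h(t_i/t_1)\ll\lambda_i$. Thus $d_i\leq n_1^{1-\delta}$ with $\delta=1/(2C)$, and so $h(t_i/t_1)\asymp d_i\log n_1$. In particular $\lambda_2\gg\log n_1$. Now \eqref{eq:distances} follows from Lemma \ref{lem:growth}.
\end{proof}

This proves part (1) of Proposition \ref{prop:wide}. For part (2) we count the rich polynomials with $n_1\in[N,2N)$, where we may assume that $N$ is large. All the $n_i$ then lie in $[N/2,4N]$.

\begin{lemma}[Few types at a given position and scale]\label{lem:types}
There exists $j_1=j_1(r)\geq j_0$ with the following property. Let $d\geq1$, and let $I$ be an interval of length $d$. The pairs $(P,x_j)$ with
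\begin{align*}
n_1\in I\cap[N,2N),\qquad j\geq j_1,\qquad d\leq d_j<2d
\end{align*}
have only $O(1)$ types.
\end{lemma}
\begin{proof}
Let $\eta>0$ be small, and use \eqref{eq:growth} to choose $j_1$ so that $\lambda_2\leq\eta\lambda_j$ for $j\geq j_1$. The implied constants below do not depend on $\eta$.

Cover the possible pairs $(n_1,n_j)$ by $O(\eta^{-2})$ squares of side $\eta d$. Fix a square and a pair $(u,v)$ that occurs in it, and set $t=v!/u!$. For each $(P,x_j)$ belonging to this square, rescale the polynomial \eqref{eq:normal} to
\begin{align*}
\widetilde Q=\frac{v!}{n_j!}\cdot\frac{n_1!}{u!}\,Q.
\end{align*}
Then $(\widetilde Q,z_j)$ has the same type as $(P,x_j)$, and
\begin{align*}
\widetilde Q(z_j)=t,\qquad 1+h(\widetilde Q)\ll\eta d\log N,\qquad h(t)\gg d\log N.
\end{align*}
If $\eta$ is small enough in terms of $r$, then Lemma \ref{lem:values}(2) shows that the pairs $(\widetilde Q,z_j)$ lie in $O(1)$ isomorphism classes.

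It remains to see that an isomorphism between two such pairs is defined over $\Q$. It matches the two points $z_j$, and it also matches the means of the roots. The mean of the roots of $\widetilde Q$ is a rational number of height $\ll\eta\lambda_j$, so it differs from $z_j$ by \eqref{eq:compare}. An affine map that sends two distinct rational numbers to rational numbers has rational coefficients.
\end{proof}

A type determines $P$ only up to a scalar, and we use a second solution to recover the scalar. Suppose that for each $P$ we have selected indices $j_1\leq j<j'\leq\nu(P)$. Let $\mathcal{R}(d,d')$ be the set of our polynomials with
\begin{align*}
n_1\in[N,2N),\qquad d\leq d_j<2d,\qquad d'\leq d_{j'}<2d'.
\end{align*}
By Lemma \ref{lem:window}, this set is empty unless $d\ll d'\ll N^{1-\delta}$.

\begin{lemma}[Counting at two scales]\label{lem:scales}
Let $d,d'\geq 1$.
\begin{enumerate}
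\item $\#\mathcal{R}(d,d')\ll N/d+d'$.
\item If $d'\leq N^{1/10}$, then $\#\mathcal{R}(d,d')\ll N/d'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that, for any interval $I$ of length $d$,
\begin{align}\label{eq:local}
\#\{P\in\mathcal{R}(d,d'):n_1\in I\}\ll1+dd'/N.
\end{align}
By Lemma \ref{lem:types} we may fix the types of $(P,x_j)$ and $(P,x_{j'})$. After an affine substitution we have $P=\mu P_0$ and $x_j=y$, for a fixed pair $(P_0,y)$. Two possibilities for $x_{j'}$ differ by an affine map permuting the roots of $P_0$, and there are at most $r^2$ such maps. We may therefore fix $x_{j'}$ as well, and with it the quotient
\begin{align*}
n_{j'}!/n_j!=P_0(x_{j'})/P_0(y).
\end{align*}

This quotient or its reciprocal is a product of $L=|n_{j'}-n_j|\ll d'$ consecutive integers. Its value and $L$ together determine $n_j$, and hence $\mu$. Suppose that two lengths $L>L^*$ occur. The corresponding values of $n_j$ differ by $O(d)$. Comparing the two products term by term, starting from the endpoints $n_j$, gives
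\begin{align*}
(N/2)^{L-L^*}\leq(1+O(d/N))^{L^*}.
\end{align*}
Thus $L-L^*\ll dd'/N$, which proves \eqref{eq:local}. Summing over $O(N/d)$ intervals gives (1).

For (2), cover the pairs $(n_1,n_{j'})$ by $O(N/d')$ squares of side $d'/4$. Fix a square, and one of the $O(1)$ possible types of $(P,x_{j'})$. We claim that $n_1$ is then confined to an interval of length $O(d)$. Since $dd'\ll N$, this claim and \eqref{eq:local} imply (2).

Take two such polynomials $P$ and $P^*$. After an affine substitution, $P^*$ is a scalar multiple of $P$ and $x_{j'}^*=x_{j'}$. Then
\begin{align}\label{eq:blocks}
\frac{n_1^*!}{n_1!}\cdot\frac{n_{j'}!}{n_{j'}^*!}=\frac{P(x_1^*)}{P(x_1)}.
\end{align}
By Lemma \ref{lem:lambda}(2) and \eqref{eq:distances}, the right side has height $\ll\lambda_1+\lambda_1^*\ll d\log N$.

The left side is $\Pi_{\mathcal A}^{\pm1}\Pi_{\mathcal B}^{\pm1}$, where $\Pi_{\mathcal A}$ and $\Pi_{\mathcal B}$ are the products of blocks $\mathcal A$ and $\mathcal B$ of $|n_1-n_1^*|$ and $|n_{j'}-n_{j'}^*|$ consecutive integers. Let $L\leq d'$ be the larger of these lengths. There are at most $2L$ differences $b-a$ with $a\in\mathcal A$ and $b\in\mathcal B$, and each satisfies $0<|b-a|\leq3d'$. If both blocks are nonempty, we use Erd\H{o}s's inequality for the $p$-adic valuation,
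\begin{align*}
v_p(\Pi_{\mathcal A})\leq v_p(L!)+\max_{a\in\mathcal A}v_p(a),
\end{align*}
and its analogue for $\mathcal B$. They show that $\gcd(\Pi_{\mathcal A},\Pi_{\mathcal B})$ divides $L!$ times the product of the distinct differences. In all cases the gcd is at most $(3d')^{3L}$. The left side of \eqref{eq:blocks} therefore has height at least
\begin{align*}
L\log(N/2)-3L\log(3d')\gg L\log N.
\end{align*}
Hence $|n_1-n_1^*|\leq L\ll d$, as claimed.
\end{proof}

We can now finish the proof. Assume $k_0\geq j_1+2$, and write $\nu=\nu(P)$. We count the rich polynomials with $n_1\in[N,2N)$ and $d_{\nu-1}\geq T$, where we may suppose $1\leq T\leq N$. Let $d$ and $d'$ run over powers of two.

If $d_{\nu-1}\leq N^{1/10}$, we select $(j,j')=(\nu-2,\nu-1)$. By Lemma \ref{lem:scales}(2), the number of these polynomials is
\begin{align*}
\ll\sum_{d'>T/2}\frac{N\log(2d')}{d'}\ll NT^{-1/2}.
\end{align*}
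If $d_{\nu-1}>N^{1/10}$, we select $(j,j')=(\nu-1,\nu)$. By Lemma \ref{lem:scales}(1), the number of these is
\begin{align*}
\ll(\log N)^2(N^{9/10}+N^{1-\delta})\ll N^{1-\delta/2}.
\end{align*}
The total is $\ll NT^{-\delta/2}$.

By \eqref{eq:distances} we have $d_{\nu-1}\gg\max(\Delta(P),e^{\kappa\nu})$. Also, a rich polynomial with a solution $n\leq N$ has $n_1\leq2N$. Summing over dyadic ranges of $n_1$ gives part (2) of Proposition \ref{prop:wide}. \qed

\section{Proof of Proposition \ref{prop:pattern}}\label{sec:pattern}

A \emph{critical value} of $Q$ is a number $Q(\xi)$ with $Q'(\xi)=0$. The essential feature of the next lemma is that its constant $C$ depends neither on $f$ nor on $V$.

\begin{lemma}[A free critical value bounds the height]\label{lem:critical}
There exists $C=C(r)>0$ with the following property. Let $V$ be a geometrically irreducible variety over $\Q$, with function field $F$. Let $w,z\in F$ with $w$ nonconstant, and let $Q=\sum q_iX^i\in F[X]$ have degree $r$. Suppose that
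\begin{enumerate}
\item $F$ is algebraic over $\Q(w,q_0,\ldots,q_r)$,
\item $Q(z)=f(w)$ for some $f\in\Q(X)$,
\item some critical value of $Q$ is transcendental over $\Q(w)$.
\end{enumerate}
Then generically, at rational points of $V$,
\begin{align*}
h(z)\leq C(h(Q)+h(w))+O_V(1).
\end{align*}
\end{lemma}
\begin{proof}
Let $\gamma=Q(\xi)$ be the critical value in (3), and note that $z\neq\xi$. Complete $w,\gamma$ to a transcendence basis of $F(\xi)$ using some of the $q_i$, and let $\theta$ be the wedge of the differentials of those $q_i$. Since $Q'(\xi)=0$, we have $d\gamma=\sum\xi^i\,dq_i$. Hence
\begin{align}\label{eq:omega}
\omega:=dw\wedge d\gamma\wedge\theta=\sum_i\xi^i\,dw\wedge dq_i\wedge\theta
\end{align}
is a nonzero form of top degree. Differentiating (2) and wedging with $dw$ eliminates $f$, and gives $dw\wedge(Q'(z)\,dz+\sum z^i\,dq_i)=0$. Therefore
\begin{align}\label{eq:omega2}
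\frac{\omega}{z-\xi}=-dw\wedge\left(\frac{Q'(z)-Q'(\xi)}{z-\xi}\,dz+\sum_i\frac{z^i-\xi^i}{z-\xi}\,dq_i\right)\wedge\theta.
\end{align}
The coefficients on the right are polynomials of degree at most $r$ in $z$, $\xi$ and the $q_i$.

Let $\cX$ be a smooth projective model of $V$ on which $[1:w:q_0:\cdots:q_r:1/q_r]$ is a morphism. Let $G$ be the pullback of the hyperplane at infinity, so that $h_G\ll h(Q)+h(w)+O_V(1)$. Consider a prime divisor of $\cX$, with multiplicity $a\geq0$ in $G$, and let $v$ be any extension of its valuation to $F(\xi)$. The functions $w$, $q_i$ and $1/q_r$ have valuation at least $-a$, and hence $v(\xi)\geq-2a$.

If a function on $\cX$ has a pole of order at most $b$, where $b\geq0$ is an integer, then its differential has a pole of order at most $2b$. So \eqref{eq:omega} shows that $\omega$, measured against a local generator of $K_\cX$, has a pole of order at most $C_1a$, with an integer $C_1=C_1(r)$. The same holds for $\omega/(z-\xi)$. This follows from \eqref{eq:omega2} if $v(z)\geq-2a$, and from $v(z-\xi)<0$ otherwise.

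Let $\Psi\in F[X]$ be the minimal polynomial of $\xi$, and let $m$ be its degree. Taking norms from $F(\xi)$ to $F$ of these two forms, we obtain two nonzero sections of $m(K_\cX+C_1G)$ whose quotient is $\Psi(z)$. By (H1) and Theorem \ref{thm:vojta} with $D=0$, generically
\begin{align*}
h(\Psi(z))\leq m\epsilon h_A+mC_1h_G+O_{V,\epsilon}(1).
\end{align*}
Generically $\Psi$ specializes to a monic factor of $Q'$, so it has height $\ll h(Q)+1$. Consequently $h(z)\ll h(\Psi(z))+h(Q)+1$. Finally, $h_A\ll_Vh(Q)+h(w)+1$ by (H2), and we choose $\epsilon$ small in terms of $V$.
\end{proof}

Let $E$ be as in Proposition \ref{prop:pattern}, and put $k=\#E$. For each $P$ and $n$ with $n+E\subset\cS(P)$, choose a list whose values are $(n+e)!$ for $e\in E$. The list induces an ordering $e_1,\ldots,e_k$ of $E$, and we treat each of the finitely many orderings separately. After translating $E$ we may assume $e_1=0$.

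Let $f_i\in\Q(X)$ be the rational function with $f_i(n)=(n+e_i)!/n!$. The normalization \eqref{eq:normal} gives a rational point $(w,Q,z_1,\ldots,z_k)$ with
\begin{align*}
w=n,\qquad z_1=0,\qquad z_2=1,\qquad Q(z_i)=f_i(w)\quad(1\leq i\leq k).
\end{align*}
This point determines the class of $P$, which is that of $n!\,Q$. Let $V$ be one of the finitely many irreducible components of the Zariski closure of all these points. If $w$ is constant on $V$, then $V$ accounts for finitely many classes, by Proposition \ref{prop:wide}. So we assume that $w$ is nonconstant.

We claim that $V$ is a curve. At each of our points we have $h(Q)\ll\lambda_2$ and $h(w)\leq h(t_2/t_1)\ll\lambda_2$. Lemma \ref{lem:growth} therefore gives
\begin{align*}
h(z_k)\gg e^{\kappa k}(h(Q)+h(w)).
\end{align*}
If $k_0$ is large in terms of $r$, then $h(z_k)\geq2C(h(Q)+h(w))$, with $C$ as in Lemma \ref{lem:critical}. If that lemma applied to $V$ and $z=z_k$, then $h(w)$ would be bounded on a dense set of rational points. This is impossible, as $w$ is nonconstant. Since hypotheses (1) and (2) of the lemma hold, hypothesis (3) fails. That is, all critical values of $Q$ lie in the algebraic closure $\Omega$ of $\Q(w)$ inside an algebraic closure of $\Q(V)$.

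By Riemann's existence theorem, a cover of the line whose branch points lie in $\mathbb{P}^1(\Omega)$ is defined over $\Omega$. So $Q=Q_0\circ\ell$, where $Q_0\in\Omega[X]$ and $\ell$ is an affine map. The elements $\ell(0)$ and $\ell(1)$ are roots of $Q_0-f_1(w)$ and $Q_0-f_2(w)$, so they lie in $\Omega$. Hence $\ell$ and $Q$ have coefficients in $\Omega$, and then every $z_i$ lies in $\Omega$. This proves the claim.

If the map $w:V\to\mathbb{A}^1$ has degree at least two, then $w(V(\Q))$ contains $O_V(N^{1/2})$ positive integers up to $N$, by Hilbert's irreducibility theorem \cite[Section 9.7]{Serre}. So $V$ accounts for $O_V(N^{1/2})$ classes. If this happens for every ordering and every component on which $w$ is nonconstant, then the first alternative of Proposition \ref{prop:pattern} holds.

Otherwise $w$ has degree one on some $V$. The coefficients of $Q$ and the $z_i$ are then rational functions of $w$ over $\Q$, and we may specialize them at any large integer $n$. The resulting polynomial $n!\,Q$ has degree $r$ and takes all the values $(n+e_i)!$. This is the second alternative. \qed

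\section{Further questions}\label{sec:future work}

We end with three problems that our arguments leave open.

\begin{enumerate}
\item The main problem is to remove the set $\mathcal{E}_r$. By Proposition \ref{prop:wide}(1), this concerns only products $(n+1)\cdots(n+d)$ with $d\leq n^{1-c}$. A test case is to bound, independently of $n$, the number of $d$ for which this product is triangular. Theorem \ref{thm:main} does so for almost all $n$, and Lemma \ref{lem:window} gives the bound $O(\log 2n)$ for every $n$.

\item Our proof gives no rate of decay for $R_{k_1}(N)/N$, because we do not control the constant in Proposition \ref{prop:pattern}. A bound for that constant which is polynomial in the diameter of $E$, for $\#E$ fixed, would give a power saving for the size of $\mathcal{E}_r$.

\item Presumably $x(x+1)=p_1\cdots p_n$ has finitely many solutions. Since Theorem \ref{thm:chain}(1) is sharp, even the bound $o(\log N)$ would have to use more about the primorials than their size and the fact that each divides the next.
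\end{enumerate}

\end{document}
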